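\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\ha}{\hat\alpha}

\title[On the magnetic Dirichlet-to-Neumann eigenvalues]{Asymptotics for the magnetic Dirichlet-to-Neumann eigenvalues by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B. Helffer, A. Kachmar and F. Nicoleau obtained two-term asymptotics, involving the maximal curvature of the boundary, for the Dirichlet-to-Neumann eigenvalues of a planar domain in a strong constant magnetic field. We give a short proof of their theorem. The upper and the lower bound both follow from one exact identity for the magnetic energy, which is obtained by two integrations by parts. The proof improves the remainder and needs no assumption on the field away from the boundary. It also gives the leading term for variable fields, with a bounded remainder.
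\end{abstract}

\maketitle

\section{Introduction}

\subsection{The magnetic Dirichlet-to-Neumann operator}

Throughout, $\Omega\subset\R^2$ is a bounded domain with smooth boundary, not necessarily simply connected. The curvature of $\partial\Omega$ is denoted by $\kappa$, with the sign for which $\kappa=1$ when $\Omega$ is the unit disk. We fix a potential $A\in C^\infty(\overline\Omega;\R^2)$, also viewed as a $1$-form, with magnetic field $B=\curl A$. For $b>0$ we set
\[
q(u)=\int_\Omega|(\nabla-ibA)u|^2 .
\]
The Dirichlet-to-Neumann (D-to-N) operator $\Lambda_{bA}$ maps the boundary value of a solution of $(\nabla-ibA)^2u=0$ to its outward magnetic normal derivative. We only use the min-max characterization of its eigenvalues,
\begin{equation}\label{eq:minmax}
\lambda_j^{\rm DN}(bA,\Omega)=\inf_M\ \max_{u\in M\setminus\{0\}}\frac{q(u)}{\|u\|^2_{\partial\Omega}} .
\end{equation}
Here $M$ runs over the $j$-dimensional subspaces of $C^\infty(\overline\Omega)$ on which restriction to $\partial\Omega$ is injective, and $\|\cdot\|_U$ is the norm of $L^2(U)$.

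Chakradhar, Gittins, Habib and Peyerimhoff \cite{CGHP} conjectured that $\lambda_1^{\rm DN}\to+\infty$ as $b\to+\infty$ for a constant field in the disk. Helffer and Nicoleau \cite{HN1} proved this with a two-term expansion. Its coefficients are expressed through
\[
\ha=\alpha/\sqrt2,\qquad \alpha=0.76495\ldots,
\]
where $-\alpha$ is the only negative zero of the parabolic cylinder function $D_{1/2}$.

\subsection{Planar domains}

The expansion was extended to general domains by Helffer, Kachmar and Nicoleau \cite[Theorem~1.2]{HKN1}. Our purpose is to give a simple proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
Suppose that $|B|=1$ in a neighborhood of $\partial\Omega$. Then, for every fixed $j\ge1$, as $b\to+\infty$,
\begin{equation}\label{eq:main}
\lambda_j^{\rm DN}(bA,\Omega)=\ha\, b^{1/2}-\frac{\ha^2+1}{3}\max_{\partial\Omega}\kappa+\cO(b^{-1/4}).
\end{equation}
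\end{theorem}

This contains Theorems~1.1 and~1.2 of \cite{HKN1}, including their extension to higher eigenvalues. The proof given there yields the remainder $\cO(b^{-1/6})$ and assumes that $B$ has no zero in $\overline\Omega$. By \cite[Theorem~5.2]{HKN1}, the exponent $-1/4$ cannot be improved in general. Our lower bound is in fact the inequality of quadratic forms
\[
\Lambda_{bA}\ \ge\ \ha\, b^{1/2}-\frac{\ha^2+1}{3}\,\kappa-Cb^{-1/2},
\]
in which $\kappa$ acts by multiplication (Proposition~\ref{prop:lb}).

The same computation applies to variable fields and sharpens \cite[Theorem~1.4]{HKN1}.

\begin{theorem}\label{thm:var}
Suppose that $B$ has no zero on $\partial\Omega$. Then, for every fixed $j\ge1$, as $b\to+\infty$,
\[
\lambda_j^{\rm DN}(bA,\Omega)=\ha\,\Bigl(\min_{\partial\Omega}|B|\Bigr)^{1/2}b^{1/2}+\cO(1).
\]
\end{theorem}

Shen \cite{Sh} has studied the leading term of $\lambda_1^{\rm DN}$ in any dimension, also for vanishing fields. In the setting of Theorem~\ref{thm:var} his remainder is $\cO(b^{3/8})$, so it does not detect the curvature. For exterior domains we refer to \cite{HN2,HKN2}. The results of \cite{HKN1} on three dimensional domains, eigenvalue splitting and weak fields are not considered here.

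\subsection{The method and earlier work}

The lower bound in \cite{HKN1} follows the scheme developed for the magnetic Neumann Laplacian \cite{HM,FH}. One first finds the leading term by localization, and then proves Agmon estimates. A second localization freezes the curvature. One concludes with the expansion for the disk \cite{HN1} and with spectral asymptotics for a Robin problem \cite{Ka}.

All these steps are replaced here by the identity \eqref{eq:identity}. It writes $q(u)$ as the expected boundary term plus a volume integral. Completing a square bounds this integral from below by $-C\|u\|_\Omega^2$, which is negligible. For the upper bound we insert the test functions of \cite[Section~3]{HKN1} in the same identity, so that no moments have to be computed. Apart from \eqref{eq:minmax}, we quote only three classical formulas for $D_{\pm1/2}$.

The identity has the following ancestors. One of our integrations by parts is the usual ground state substitution, in Riccati form. The other is a weighted version of the commutator argument which gives $q(u)\ge b\int B|u|^2$ for compactly supported $u$ \cite[Lemma~1.4.1]{FH}. Closest to our argument is the work of Correggi and Rougerie on the Ginzburg--Landau functional \cite{CR1,CR2}. They factor out a one dimensional profile, integrate the current by parts against a \emph{potential function}, and conclude by the positivity of a \emph{cost function}. For a flat boundary, \eqref{eq:identity} is a linear version of that device (see Remark~\ref{rem:origin}). In \cite{CR2}, variable curvature is handled by cutting the boundary layer into cells. The new point here is that an explicit corrector, the function $c$ in \eqref{eq:def}, accounts for the curvature along the whole boundary at once.

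\subsection{Organization}

The identity is derived in Section~\ref{sec:pre}. Sections~\ref{sec:ub} and~\ref{sec:lb} contain the two bounds which make up Theorem~\ref{thm:main}. Theorem~\ref{thm:var} is proved in Section~\ref{sec:var}. Constants $C$ depend only on $\Omega$ and $A$, and constants $C_j$ may also depend on $j$.

\section{Preliminaries}\label{sec:pre}

\subsection{A Riccati equation on the half-axis}

We start from the formulas \cite[pp.~324--328]{MOS}
\begin{gather*}
D_{-1/2}''(z)=\frac{z^2}{4}D_{-1/2}(z),\qquad D_{1/2}(z)=\frac z2D_{-1/2}(z)-D_{-1/2}'(z),\\
D_{-1/2}(z)=\frac{e^{-z^2/4}}{\sqrt\pi}\int_0^\infty r^{-1/2}e^{-zr-r^2/2}\,dr .
\end{gather*}
The function $f(x)=D_{-1/2}(\sqrt2\,x)/D_{-1/2}(-\alpha)$ is therefore positive, with $f''=x^2f$ and $f(-\ha)=1$. On $[-\ha,+\infty)$ we define
\begin{equation}\label{eq:def}
\varphi=-\frac{f'}{f},\qquad w=\varphi',\qquad a=\varphi-xw,\qquad c=\frac{1-xa}{3}.
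\end{equation}
These functions satisfy
\begin{equation}\label{eq:ode}
w=\varphi^2-x^2,\qquad w'=2(\varphi w-x),\qquad a'=-xw',\qquad c'+a=2\varphi c .
\end{equation}
Indeed, the first relation is $f''=x^2f$, and the next two follow by differentiation. For the last one, we have
\[
3(c'+a)=2a+x^2w'=2\varphi-2x(w+x^2)+2x^2\varphi w=2\varphi(1-x\varphi+x^2w)=6\varphi c .
\]

\begin{lemma}\label{lem:1D}
We have
\begin{equation}\label{eq:values}
w(-\ha)=0,\qquad a(-\ha)=\ha,\qquad c(-\ha)=\frac{\ha^2+1}{3}.
\end{equation}
On $[-\ha,+\infty)$ we have $0\le w<1$ and $f\le Ce^{-x^2/2}$, and $c^2/(1-w^2)$ is bounded.
\end{lemma}

\begin{proof}
Put $I_m(x)=\int_0^\infty r^{m-1/2}e^{-xr-r^2/4}\,dr$, so that $I_m'=-I_{m+1}$. The function $f$ is a constant multiple of $e^{-x^2/2}I_0$. This gives the bound on $f$, and
\[
\varphi-x=\frac{I_1}{I_0}>0,\qquad 1-w=\frac{I_0I_2-I_1^2}{I_0^2}>0,
\]
the last inequality being Cauchy--Schwarz. Next,
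\[
\varphi+x=\sqrt2\,\frac{D_{1/2}(\sqrt2\,x)}{D_{-1/2}(\sqrt2\,x)}
\]
vanishes at $-\ha$ and has no other negative zero. It is positive for $x\ge0$, because $\varphi>x$. Hence $w=(\varphi-x)(\varphi+x)\ge0$ on $[-\ha,+\infty)$, and \eqref{eq:values} follows from $\varphi(-\ha)=\ha$.

Finally, since $1-r^2/4\le e^{-r^2/4}\le1$, we have $I_m=\Gamma(m+\frac12)\,x^{-m-1/2}(1+\cO(x^{-2}))$ as $x\to+\infty$. Consequently
\begin{equation}\label{eq:infty}
\varphi=x+\frac1{2x}+\cO(x^{-3}),\qquad 1-w=\frac1{2x^2}+\cO(x^{-4}),\qquad a=\frac1x+\cO(x^{-3}).
\end{equation}
Thus $c=\cO(x^{-2})$, and the continuous function $c^2/(1-w^2)$ tends to $0$ at infinity.
\end{proof}

\subsection{Integration by parts near the boundary}

Let $t$ be the distance to $\partial\Omega$, and suppose that $B$ has no zero on $\partial\Omega$. We fix $\delta>0$ so small that $\cN=\{t\le2\delta\}\subset\overline\Omega$ is a smooth tubular neighborhood of $\partial\Omega$ on which $B\ne0$ and $|t\kappa|\le\frac12$. Here $\kappa$ is extended as a constant along the normals. In the setting of Theorem~\ref{thm:main} we also require that $|B|=1$ on $\cN$. We fix a smooth cut-off $\chi=\chi(t)$ with values in $[0,1]$, equal to $1$ for $t\le\delta$ and supported in $\{t<2\delta\}$.

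On $\cN$, let $n=\nabla t$, and let $\tau$ be the unit field orthogonal to $n$ for which $dA(n,\tau)=|B|$. The curvature of the level curves of $t$ is
\begin{equation}\label{eq:k}
k:=-\operatorname{div}n=\frac{\kappa}{1-t\kappa},\qquad\text{and}\qquad \partial_nk=k^2 .
\end{equation}
For $u\in C^\infty(\overline\Omega)$ we put
\[
X=n\cdot(\nabla-ibA)u,\qquad Y=i\,\tau\cdot(\nabla-ibA)u ,
\]
so that $|(\nabla-ibA)u|^2=|X|^2+|Y|^2$ on $\cN$.

\begin{lemma}\label{lem:ipp}
Let $h,g$ be real Lipschitz functions on $\cN$, with $g=0$ on $\partial\Omega$. Suppose that either $u$, or both $h$ and $g$, vanish near $\{t=2\delta\}$. Then
\begin{gather}
\int_{\cN}\Bigl((\partial_nh-kh)|u|^2+2h\Re(\bar uX)\Bigr)=-\int_{\partial\Omega}h|u|^2,\label{eq:ipp1}\\
\int_{\cN}\Bigl(b|B|g|u|^2+2g\Re(\bar XY)+\partial_ng\,\Re(\bar uY)+\partial_\tau g\,\Im(\bar uX)\Bigr)=0.\label{eq:ipp2}
\end{gather}
\end{lemma}

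\begin{proof}
The first integrand is $\operatorname{div}(h|u|^2n)$, and $n$ is the inward normal on $\partial\Omega$. For the second formula, consider the $1$-form $\omega=du-ibAu$ and the current $J=\Im(\bar u\,\omega)$. We have $dJ=\Im(\bar\omega\wedge\omega)-b|u|^2dA$. Since $\omega(n)=X$ and $\omega(\tau)=-iY$, we find
\[
J(n)=\Im(\bar uX),\qquad J(\tau)=-\Re(\bar uY),\qquad dJ(n,\tau)=-2\Re(\bar XY)-b|B||u|^2 .
\]
The second integrand is therefore $-d(gJ)(n,\tau)$. As $gJ$ vanishes on $\partial\cN$, Stokes' theorem on each component of $\cN$ gives \eqref{eq:ipp2}.
\end{proof}

\subsection{An identity for the magnetic energy}

On $\cN$ we set
\[
\beta=(b|B|)^{1/2},\qquad x=\beta t-\ha .
\]
From now on $f,\varphi,w,a,c$ and their derivatives are evaluated at this $x$, unless another argument is shown. We introduce
\[
P=X+\beta\varphi u,\qquad Q=Y-\beta xu,
\]
and
\begin{equation}\label{eq:E}
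E=|P|^2+|Q|^2+2w\Re(\bar PQ)=|Q+wP|^2+(1-w^2)|P|^2\ \ge0 .
\end{equation}
When $E$ is expanded in terms of $u,X,Y$, the coefficients of $\beta\Re(\bar uX)$, $\beta\Re(\bar uY)$ and $\beta^2|u|^2$ are, by \eqref{eq:def} and \eqref{eq:ode},
\[
2(\varphi-xw)=2a,\qquad 2(\varphi w-x)=w',\qquad \varphi^2+x^2-2x\varphi w=a'+w .
\]
In other words,
\begin{equation}\label{eq:expand}
\begin{split}
E=|X|^2+|Y|^2&+\Bigl[\beta^2a'|u|^2+2\beta a\Re(\bar uX)\Bigr]\\
&+\Bigl[\beta^2w|u|^2+2w\Re(\bar XY)+\beta w'\Re(\bar uY)\Bigr].
\end{split}
\end{equation}

\begin{proposition}\label{prop:identity}
Suppose that $|B|=1$ on $\cN$. For all $b>0$ and all $u\in C^\infty(\overline\Omega)$ supported in $\{t<2\delta\}$,
\begin{equation}\label{eq:identity}
q(u)=\int_{\partial\Omega}\Bigl(\ha\,b^{1/2}-\frac{\ha^2+1}{3}\,\kappa\Bigr)|u|^2+\int_{\cN}\Bigl(E-2kc\Re(\bar uP)\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
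Here $\beta=b^{1/2}$ is constant. The function $g=w$ depends only on $t$, and it vanishes on $\partial\Omega$ by \eqref{eq:values}. By \eqref{eq:ipp2}, the second bracket in \eqref{eq:expand} has integral zero.

Now take $h=\beta a-kc$. By \eqref{eq:k} and the last relation in \eqref{eq:ode},
\[
\partial_nh-kh=\beta^2a'-\beta k(c'+a)=\beta^2a'-2\beta k\varphi c .
\]
Hence the first bracket in \eqref{eq:expand}, minus $2kc\Re(\bar uP)$, is exactly the integrand in \eqref{eq:ipp1}. We obtain
\[
\int_{\cN}\Bigl(E-2kc\Re(\bar uP)\Bigr)=q(u)-\int_{\partial\Omega}h|u|^2,
\]
and the boundary value of $h$ is given by \eqref{eq:values}.
\end{proof}

\begin{remark}\label{rem:origin}
The following explains the definitions \eqref{eq:def} and is not used in the proofs. In the half-plane with $bA=t\,ds$, the solutions $u=e^{i\xi s}f(t-\xi)$ satisfy $X=-\varphi(t-\xi)u$ and $Y=(t-\xi)u$. The optimal frequency is $\xi=\ha$, for which $P=Q=0$. If $\xi\mapsto\varphi(t-\xi)$ is replaced by its tangent line at $\ha$, the relation between $X$ and $Y$ becomes the local one $X+wY+au=0$, that is, $P+wQ=0$. Moreover $(wf^2)'=-2xf^2$, so that $-wf^2$ and $(1-w)f^2$ correspond to the potential and cost functions of \cite{CR1,CR2}. Finally, the divergence of $\beta an$ contains the curvature term $-\beta ka$, and the equation $c'+a=2\varphi c$ is the condition for absorbing it.
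\end{remark}

\section{Upper bound}\label{sec:ub}

\begin{proposition}\label{prop:ub}
Suppose that $|B|=1$ on $\cN$, and fix $j\ge1$. For $b$ large enough,
\[
\lambda_j^{\rm DN}(bA,\Omega)\le\ha\,b^{1/2}-\frac{\ha^2+1}{3}\max_{\partial\Omega}\kappa+C_j\,b^{-1/4}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1. The test functions.}
Let $p\in\partial\Omega$ be a maximum point of $\kappa$. Near $p$ we use parallel coordinates $(t,s)$, where $s$ is the arc length on $\partial\Omega$, measured from $p$ in the direction of $\tau$. Then $\partial_\tau=(1-t\kappa)^{-1}\partial_s$ and $dA=|B|(1-t\kappa)\,dt\wedge ds$. On a fixed rectangle $[0,2\delta]\times[-s_0,s_0]$ we can therefore write
\begin{equation}\label{eq:gauge}
A=\tilde A\,ds+d\theta,\qquad \tilde A(t,s)=\int_0^t|B(r,s)|\,(1-r\kappa(s))\,dr,
\end{equation}
with $\theta$ smooth and real. In the present case $\tilde A=t-\kappa t^2/2$. For $\psi\in C_c^\infty(-s_0,s_0)$ we take
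\begin{equation}\label{eq:test}
u=e^{iS}\,\psi(s)\,\chi(t)\,f(\beta t-\ha),\qquad S=b\theta+\ha\beta s .
\end{equation}
Then $|u|=|\psi|$ on $\partial\Omega$, and
\begin{equation}\label{eq:XY}
X=e^{iS}\psi\,(\chi'-\beta\varphi\chi)f,\qquad
Y=\frac{e^{iS}\chi f}{1-t\kappa}\Bigl(i\psi'+(b\tilde A-\ha\beta)\psi\Bigr).
\end{equation}
Using $\beta t=x+\ha$, we get
\[
P=e^{iS}\psi\chi'f,\qquad Q=\frac{e^{iS}\chi f}{1-t\kappa}\Bigl(i\psi'+\frac\kappa2(x^2-\ha^2)\psi\Bigr).
\]
In particular,
\begin{equation}\label{eq:PQ}
|u|+|P|+|Q|\le C(1+x^2)f(x)\,\bigl(|\psi|+|\psi'|\bigr).
\end{equation}

\medskip\noindent
\textbf{Step 2. Conclusion.}
The functions $w,c,k$ are bounded, $f$ has Gaussian decay, and $dt=b^{-1/2}dx$. Thus \eqref{eq:identity} and \eqref{eq:PQ} give
\[
q(u)\le\int_\R\Bigl(\ha\,b^{1/2}-\frac{\ha^2+1}{3}\kappa(s)\Bigr)|\psi|^2\,ds+Cb^{-1/2}\int_\R\bigl(|\psi|^2+|\psi'|^2\bigr)\,ds .
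\]
Let $\psi(s)=\psi_0(s/\ell)$, where $\ell$ is small and $\psi_0$ ranges over a fixed $j$-dimensional subspace of $C_c^\infty(-1,1)$. Then $\|\psi'\|_\R\le C_j\ell^{-1}\|\psi\|_\R$. Since $\kappa'(0)=0$, we also have $\kappa\ge\max\kappa-C\ell^2$ on the support of $\psi$. By \eqref{eq:minmax}, the stated bound holds with the error $C_j(\ell^2+b^{-1/2}\ell^{-2})$, and we choose $\ell=b^{-1/8}$.
\end{proof}

\section{Lower bound}\label{sec:lb}

\subsection{The mass near the boundary}

The error terms will be controlled by a rough estimate, which is a second application of Lemma~\ref{lem:ipp}.

\begin{lemma}\label{lem:mass}
Suppose that $B$ has no zero on $\cN$. For $b$ large enough and all $u\in C^\infty(\overline\Omega)$,
\[
\|u\|^2_{\{t<\delta\}}\le C\Bigl(b^{-1/2}\|u\|_{\partial\Omega}^2+b^{-1}q(u)\Bigr).
\]
\end{lemma}

\begin{proof}
Assume that $b^{-1/2}<\delta$, and put
\[
\rho=\min(b^{1/2}t,1),\qquad h=-b^{1/2}(1-\rho),\qquad g=\chi^2\rho .
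\]
We have $\partial_nh=b$ for $t<b^{-1/2}$, while $h=0$ and $g=\chi^2$ for $t>b^{-1/2}$. With $m=\min(1,\min_{\cN}|B|)$, it follows that
\[
\partial_nh+b|B|g\ge mb\chi^2,\qquad |h|\le b^{1/2}\chi^2,\qquad |\partial_ng|\le Cb^{1/2}\chi .
\]
Moreover $0\le g\le1$ and $\partial_\tau g=0$. Adding \eqref{eq:ipp1} and \eqref{eq:ipp2}, we obtain
\[
mb\|\chi u\|_\Omega^2\le b^{1/2}\|u\|_{\partial\Omega}^2+q(u)+Cb^{1/2}\|\chi u\|_\Omega\,q(u)^{1/2}+Cb^{1/2}\|\chi u\|_\Omega^2 .
\]
For large $b$, the sum of the last two terms is at most $\frac12mb\|\chi u\|_\Omega^2+Cq(u)$.
\end{proof}

\subsection{The curvature term}

\begin{proposition}\label{prop:lb}
Suppose that $|B|=1$ on $\cN$. For $b$ large enough and all $u\in C^\infty(\overline\Omega)$,
\[
q(u)\ge\int_{\partial\Omega}\Bigl(\ha\,b^{1/2}-\frac{\ha^2+1}{3}\,\kappa-Cb^{-1/2}\Bigr)|u|^2 .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1. A fixed cut-off.}
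Let $\eta=\chi(2t)$ and $v=\eta u$. Then $v$ is supported in $\{t<\delta\}$ and equals $u$ near $\partial\Omega$. Integrating the cross term $\eta\nabla\eta\cdot\nabla|u|^2$ by parts, we find
\begin{equation}\label{eq:cutoff}
q(v)=\int_\Omega\eta^2|(\nabla-ibA)u|^2-\int_\Omega\eta\,\Delta\eta\,|u|^2\le q(u)+C\|u\|^2_{\{t<\delta\}} .
\end{equation}

\medskip\noindent
\textbf{Step 2. Completing the square.}
We apply \eqref{eq:identity} to $v$. By \eqref{eq:E} and Lemma~\ref{lem:1D}, the volume integrand satisfies
\[
E-2kc\Re(\bar vP)\ge(1-w^2)|P|^2-2|kc|\,|v|\,|P|\ge-\frac{k^2c^2}{1-w^2}|v|^2\ge-C|v|^2 .
\]
Together with \eqref{eq:cutoff} and Lemma~\ref{lem:mass}, this yields
\begin{align*}
\int_{\partial\Omega}\Bigl(\ha\,b^{1/2}-\frac{\ha^2+1}{3}\,\kappa\Bigr)|u|^2
&\le q(u)+C\|u\|^2_{\{t<\delta\}}\\
&\le(1+Cb^{-1})\,q(u)+Cb^{-1/2}\|u\|^2_{\partial\Omega}.
\end{align*}
It remains to divide by $1+Cb^{-1}$, which changes the weight on the left by $\cO(b^{-1/2})$.
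\end{proof}

By \eqref{eq:minmax}, Propositions~\ref{prop:ub} and~\ref{prop:lb} prove Theorem~\ref{thm:main}.

\section{Variable magnetic fields}\label{sec:var}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
\textbf{Step 1. An approximate identity.}
Now $\beta=(b|B|)^{1/2}$ is a function on $\cN$, comparable to $b^{1/2}$. The algebraic formula \eqref{eq:expand} is unchanged. We have
\[
\nabla x=\beta n+(x+\ha)\nabla\log\beta,
\]
where $\nabla\log\beta$ is bounded and independent of $b$. By \eqref{eq:ode} and \eqref{eq:infty}, $a$ is bounded, and $w'=\cO(x^{-3})$, $a'=\cO(x^{-2})$ at infinity. Thus $g=w$ and $h=\beta a$ satisfy, uniformly on $\cN$,
\[
\nabla g=\beta w'n+\cO(1),\qquad \partial_nh-kh=\beta^2a'+\cO(b^{1/2}).
\]
Let $u$ be supported in $\{t<2\delta\}$. The two brackets in \eqref{eq:expand} differ from the integrands in Lemma~\ref{lem:ipp} by at most $Cb^{1/2}|u|^2+C|u|(|X|+|Y|)$. Hence
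\begin{equation}\label{eq:approx}
\Bigl|\,q(u)-\ha\int_{\partial\Omega}\beta|u|^2-\int_{\cN}E\,\Bigr|\le C\Bigl(b^{1/2}\|u\|_\Omega^2+b^{-1/2}q(u)\Bigr).
\end{equation}

\medskip\noindent
\textbf{Step 2. Lower bound.}
For arbitrary $u\in C^\infty(\overline\Omega)$, we apply \eqref{eq:approx} to $\eta u$. Using $E\ge0$, \eqref{eq:cutoff} and Lemma~\ref{lem:mass}, we get
\[
\ha\int_{\partial\Omega}\beta|u|^2\le(1+Cb^{-1/2})\,q(u)+C\|u\|^2_{\partial\Omega}.
\]
Therefore $\lambda_1^{\rm DN}(bA,\Omega)\ge\ha\beta_0-C$, where $\beta_0=\min_{\partial\Omega}\beta$.

\medskip\noindent
\textbf{Step 3. Upper bound.}
We center the parallel coordinates at a minimum point $p$ of $|B|$ on $\partial\Omega$, so that $|B|=|B(p)|+\cO(t+s^2)$. We take the test functions \eqref{eq:test} with $\beta_0$ in place of $\beta$, and with $\psi(s)=\psi_0(b^{1/4}s)$, where $\psi_0$ ranges over the same $j$-dimensional space as before. Put $y=\beta_0t-\ha$. Then \eqref{eq:XY} holds with $(\beta_0,y)$ in place of $(\beta,x)$.

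On the support of $u$ we have $t+s^2\le Cb^{-1/2}(1+|y|)$, and so
\[
|\beta-\beta_0|\le C(1+|y|),\qquad |x-y|\le Cb^{-1/2}(1+y^2).
\]
In view of \eqref{eq:gauge} and $0\le\varphi'<1$, each of the quantities
\[
\beta\varphi(x)-\beta_0\varphi(y),\qquad \beta x-\beta_0y,\qquad \frac{b\tilde A-\ha\beta_0}{1-t\kappa}-\beta_0y
\]
is then $\cO(1+y^2)$. Thus \eqref{eq:PQ} holds with $y$ in place of $x$, and
\[
\int_{\cN}E\le Cb^{-1/2}\bigl(\|\psi\|_\R^2+\|\psi'\|_\R^2\bigr)\le C_j\|\psi\|_\R^2 .
\]
We also have $\|u\|_\Omega^2\le Cb^{-1/2}\|\psi\|_\R^2$ and $\int_{\partial\Omega}\beta|u|^2\le(\beta_0+C)\|\psi\|_\R^2$. Inserting these bounds in \eqref{eq:approx} gives
\[
(1-Cb^{-1/2})\,q(u)\le(\ha\beta_0+C_j)\|u\|^2_{\partial\Omega}.
\]
By \eqref{eq:minmax}, $\lambda_j^{\rm DN}(bA,\Omega)\le\ha\beta_0+C_j$ for large $b$.
\end{proof}

\end{document}
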